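\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ph}{\widehat{\mathcal{P}}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\bcirc}{{\bullet}}
\newcommand{\wcirc}{{\circ}}
\newcommand{\btri}{{\blacktriangle}}
\newcommand{\wtri}{{\vartriangle}}
\DeclareMathOperator{\TL}{TL}

\begin{document}

\title[Admissible diagrams of type affine $C$]{A short proof of the basis theorem for\\ admissible diagrams of type affine $C$}
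\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of Ernst's theorem that the admissible diagrams are a basis for the Temperley--Lieb diagram algebra of type affine $C$. Apart from two easily handled families, an admissible diagram becomes an undecorated two-boundary diagram when a thin strip is cut from each side, and it can then be factored by repeating a single move. The same strips show that every product of generators is a multiple of an admissible diagram. The proof uses neither Coxeter group theory nor the diagram calculus of type $B$.
\end{abstract}

\maketitle


\section{Introduction}\label{sec:intro}

The algebra that H.N.V.~Temperley and E.H.~Lieb introduced in their study of lattice models~\cite{TL} has two well-known descriptions. It is an algebra of planar diagrams~\cite{Kauffman}, and it is a quotient of the Hecke algebra of type $A$~\cite{Jones}. J.J.~Graham used the second description to attach an algebra $\TL(\Gamma)$ to every Coxeter graph $\Gamma$~\cite{Graham}. Diagrams for these algebras have been found one type at a time, for instance by R.M.~Green in types $B$ and $D$~\cite{Green} and by C.K.~Fan and Green in type $\widetilde{A}$~\cite{FG}.

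In type $\Ct_n$, D.C.~Ernst defined an algebra $\D_n$ generated by $n+1$ decorated diagrams, called simple. The main result of~\cite{ErnstI} is that an explicit set of diagrams, called admissible, is a basis for $\D_n$. The proof there passes through sixteen lemmas, most of which treat particular configurations of edges, and it relies on Green's results in type $B$. Ernst went on to show that $\D_n\cong\TL(\Ct_n)$~\cite{ErnstII}. R.~Biagioli, G.~Calussi and G.~Fatabbi~\cite{BCF} reproved this isomorphism and gave an algorithm for factoring an admissible diagram, starting from the classification of fully commutative heaps in~\cite{BJN}. Biagioli, Fatabbi and E.~Sasso~\cite{BFS} proved analogous basis theorems in types $\widetilde{B}$ and $\widetilde{D}$. They sort the diagrams into families and apply a ``cut and paste'' operation at suitably chosen edges, redistributing decorations at each step.

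Our aim is a shorter proof of Ernst's basis theorem (Theorem~\ref{thm:main}), in which the decorations are removed before the main induction starts. In a product of simple diagrams, all decorations lie in two thin strips along the walls, where they follow a fixed pattern: a dot, some triangles, and another dot. This pattern makes the product a multiple of an admissible diagram. Conversely, an admissible diagram can be drawn so as to show the same pattern, and the undecorated picture between the strips is easy to factor. Two families of diagrams escape this argument, and one product formula handles both.

Several ingredients have appeared before. The pictures between the strips are the two-boundary diagrams of J.~de~Gier and A.~Nichols~\cite[\S3.1]{GN}, who give a brief argument that they can be factored up to scalars. Lemma~\ref{lem:factor} is an exact form of that statement. Its inductive step is an undecorated version of cut and paste, and it inducts on the number of crossings with vertical lines, a count familiar from~\cite{EHS,FG}. Opening up decorations at the walls is the idea behind the unfolding map of P.P.~Martin, Green and A.E.~Parker~\cite{MGP}, who also note the restriction on loops used in Proposition~\ref{prop:products}. The products in Lemma~\ref{lem:walk} include Ernst's zigzag products~\cite[Lemma~5.2.1]{ErnstI}, and the three cases of Proposition~\ref{prop:generate} parallel the zigzag, alternating and peak families of~\cite{BJN}. Our contribution is the passage between admissible and two-boundary diagrams, used for both halves of the theorem. No result from these papers is assumed.

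Sections~\ref{sec:diagrams} and~\ref{sec:admissible} set up the definitions and settle linear independence. Section~\ref{sec:basis} contains the rest of the proof.


\section{Diagram algebras}\label{sec:diagrams}

This section recalls the ambient algebra of~\cite[\S3]{ErnstI}. Throughout, $n\geq 2$ and $N=n+2$.

\subsection{Decorated diagrams}

Consider a rectangle with nodes $1,\dots,N$ on its north face and $1',\dots,N'$ on its south face, numbered from left to right. Its other two sides are the \emph{walls}. A \emph{pseudo diagram} is a finite family of disjoint simple curves in the rectangle, called \emph{edges}, consisting of arcs that pair off the nodes and possibly some loops. An edge is \emph{propagating} if it joins the two faces. Let $\av(d)$ be the number of edges of $d$ with both ends on the north face, so that $d$ has $N-2\av(d)$ propagating edges. The product $dd'$ is formed by stacking $d$ on top of $d'$. It has no more propagating edges than either factor, and so
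\begin{equation}\label{eq:a}
\av(dd')\geq\max\{\av(d),\av(d')\}.
\end{equation}

Edges may carry \emph{decorations} from $\Omega=\{\bcirc,\btri,\wcirc,\wtri\}$. We call $\bcirc,\wcirc$ \emph{dots} and $\btri,\wtri$ \emph{triangles}. The \emph{type} of $\bcirc$ and $\btri$ is \emph{closed}, and that of $\wcirc$ and $\wtri$ is \emph{open}. An \emph{LR-decorated diagram}, or just a \emph{diagram}, is a pseudo diagram $d$ with finitely many decorations, none if $\av(d)=0$, subject to the following condition.
\begin{enumerate}[label=(D)]
\item\label{D} The edges can be deformed, without crossings, so that all closed decorations touch the left wall and all open decorations touch the right wall at the same time.
\end{enumerate}

Diagrams are taken up to isotopy, with one proviso. If $\av(d)=1$, there are $n\geq2$ propagating edges. Among these, only the leftmost can carry closed decorations and only the rightmost can carry open ones. In this case the way the two sequences are interleaved in height is part of the diagram. We record it as the word $w(d)$ that lists the decorations on propagating edges from top to bottom. They are all drawn below the decorations on the northern non-propagating edge and above those on the southern one.

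The \emph{strings} of $d$ are the sequences of decorations along its edges, read cyclically on a loop, except that when $\av(d)=1$ the propagating edges together contribute the single string $w(d)$. A \emph{run} is a maximal nonempty stretch of decorations of one type in a string. In the language of~\cite{ErnstI}, two decorations of the same type are consecutive in a string exactly when they can be made adjacent in a block.

\subsection{Diagrammatic relations}

Let $\PP$ be the free $\Z[\delta]$-module on the diagrams, with multiplication given by stacking. The algebra $\Ph$, denoted $\Ph^{LR}_{n+2}(\Omega)$ in~\cite{ErnstI}, is its quotient by the following relations.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} For consecutive decorations of a string, $\bcirc\bcirc=\btri$ and $\wcirc\wcirc=\wtri$.
\item\label{R2} For consecutive decorations of a string, $\bcirc\btri=\btri\bcirc=2\,\bcirc$ and $\wcirc\wtri=\wtri\wcirc=2\,\wcirc$.
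\item\label{R3} A loop that is undecorated, or whose only decoration is a triangle, may be replaced by the scalar $\delta$.
\end{enumerate}
Consecutive decorations of one type stay consecutive under stacking. The kernel of $\PP\to\Ph$ is therefore the linear span of the instances of these relations.

A diagram is \emph{irreducible} if every run is a single decoration and no loop is as in~\ref{R3}. To reduce a diagram $d$, define the \emph{weight} of a run to be its number of dots plus twice its number of triangles. Replace each run of weight $m$ by $2^{\lfloor (m-1)/2\rfloor}$ times one decoration of the same type, namely a dot if $m$ is odd and a triangle if $m$ is even. Then apply~\ref{R3} wherever possible. The result, denoted $\rho(d)$, is $2^k\delta^l$ times an irreducible diagram for some $k,l\geq0$.

\begin{proposition}\label{prop:reduce}
Every diagram $d$ equals $\rho(d)$ in $\Ph$, and the irreducible diagrams are a basis for $\Ph$.
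\end{proposition}

\begin{proof}
If $x$ is a dot, then \ref{R1} and~\ref{R2} say that the triangle of its type is $x^2$ and that $x^3=2x$. A run of weight $m$ is $x^m$, so $d=\rho(d)$ in $\Ph$.

Extend $\rho$ linearly to $\PP$. It takes equal values on the two sides of each relation. Indeed, \ref{R1} changes no weight, \ref{R2} lowers one weight by $2$ and supplies the lost factor of $2$, and \ref{R3} removes a loop that $\rho$ would have replaced by $\delta$. Hence $\rho$ induces a linear map $\Ph\to\PP$. This map sends each irreducible diagram to itself, so these diagrams are linearly independent in $\Ph$.
\end{proof}


\section{The simple and admissible diagrams}\label{sec:admissible}

\subsection{Simple diagrams}

Put $p_1=\bcirc$, $t_1=\btri$, $p_{n+1}=\wcirc$ and $t_{n+1}=\wtri$. For $2\leq i\leq n$, let $p_i$ and $t_i$ be the empty word $\emptyset$. Then \ref{R1} reads $p_ip_i=t_i$.

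\begin{definition}
For $1\leq i\leq n+1$, the \emph{simple diagram} $d_i$ has a \emph{cup} joining $i$ to $i+1$ and a \emph{cap} joining $i'$ to $(i+1)'$, each decorated by $p_i$, and an undecorated edge from $j$ to $j'$ for every other $j$. The algebra $\D_n$ is the unital subalgebra of $\Ph$ generated by $d_1,\dots,d_{n+1}$.
\end{definition}

By \ref{R1} and~\ref{R3}, $d_i^2=\delta d_i$. We write $[i,w,j]$ for the loop-free diagram $d$ with $\av(d)=1$ and $w(d)=w$ that has the cup of $d_i$ and the cap of $d_j$, decorations included. For example, $d_i=[i,\emptyset,i]$.

\subsection{Admissible diagrams}

\begin{definition}\label{def:admissible}
An irreducible diagram $d$ is \emph{admissible} if it meets the following conditions.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} Each loop carries one $\btri$, one $\wtri$, and nothing else.
\item\label{A2} If $\av(d)>1$, then either
\begin{enumerate}[label=(\alph*)]
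\item $d$ has no $\bcirc$, and $1$ is joined to $1'$ by an edge whose string is $\emptyset$ or $\btri$; or
\item $d$ has exactly two $\bcirc$ decorations, one being the first decoration met on leaving node $1$ and the other the first met on leaving node $1'$.
\end{enumerate}
The same holds with $\wcirc,\wtri,N,N'$ in place of $\bcirc,\btri,1,1'$.
\item\label{A3} If $\av(d)=1$, then $d=[i,w,j]$, where either
\begin{enumerate}[label=(\alph*)]
\item $w=p_i\,u\,p_j$ for a possibly empty word $u$ in the triangles; or
\item $i=j\in\{1,n+1\}$ and $w$ is $\emptyset$ or $t_i$.
\end{enumerate}
\end{enumerate}
\end{definition}

The simple diagrams are admissible, and the identity is the only admissible diagram of $\av$-value~$0$.

\begin{remark}
This is \cite[Definition~4.2.1]{ErnstI} put into words, with its ban (C4) on further dots absorbed into the other axioms. Conditions \ref{A1} and~\ref{A2} are (C1) and (C2). In (C2)(c) both types of decoration occur \cite[Remark~4.2.2]{ErnstI}, so the two dots required there are distinct. Condition~\ref{A3} is (C3), which lists five western ends and their eastern analogues. In four of them the leftmost propagating edge carries triangles, preceded by a topmost $\bcirc$ if $i=1$ and followed by a bottommost $\bcirc$ if $j=1$. These give~(a), and the fifth gives~(b). No loops occur in~\ref{A3}, because a propagating edge prevents a loop from reaching both walls.
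\end{remark}


\section{A basis for \texorpdfstring{$\D_n$}{Dn}}\label{sec:basis}

After three lemmas, we prove the following two statements, from which the theorem follows at once.
\begin{enumerate}
\item Every admissible diagram is a product of simple diagrams (Proposition~\ref{prop:generate}).
\item Every product of simple diagrams is a multiple of an admissible diagram (Proposition~\ref{prop:products}).
\end{enumerate}

\subsection{Preparatory lemmas}

A \emph{walk} is a sequence $i_0,\dots,i_r$ in $\{1,\dots,n+1\}$, with $r\geq1$, whose consecutive terms differ by exactly $1$.

\begin{lemma}\label{lem:walk}
For every walk, $d_{i_0}d_{i_1}\cdots d_{i_r}=[\,i_0,\ p_{i_0}t_{i_1}\cdots t_{i_{r-1}}p_{i_r},\ i_r\,]$ in $\Ph$.
\end{lemma}

\begin{proof}
Let $|j-k|=1$ and stack $[i,w,j]$ on $d_k$. The cap of the former and the cup of the latter share exactly one node, so they become part of a propagating edge. Thus $[i,w,j]\,d_k=[i,wp_jp_k,k]$. Apply this $r$ times, starting from $[i_0,\emptyset,i_0]$, and use~\ref{R1}.
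\end{proof}

Next we describe what remains of a diagram when its two sides are cut off.

\begin{definition}
Take a rectangle with north nodes $2,\dots,n+1$, south nodes $2',\dots,(n+1)'$, and an even number of marked points on each wall. A \emph{wall diagram} pairs off all these points by disjoint undecorated arcs, called \emph{chords}, and may also contain loops. It is \emph{reduced} if it has no loops and no chord has both ends on the same wall. Wall diagrams are taken up to isotopy, with the wall points free to slide along the walls. They are multiplied by stacking, and no relations are imposed.
\end{definition}

Place nodes $j$ and $j'$ of $d_i$ on the line $x=j$, draw the cup and cap as semicircles, and keep any dots outside the band $\frac32\leq x\leq N-\frac12$. The part of $d_i$ inside the band is a wall diagram $E_i$. For instance, $E_1$ joins each of $2$ and $2'$ to the left wall, and its other chords are vertical.

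\begin{lemma}\label{lem:factor}
Every reduced wall diagram $M$ is a product of the $E_i$.
\end{lemma}

\begin{proof}
Give nodes $j$ and $j'$ the \emph{position} $j$, points on the left wall the position $1$, and points on the right wall the position $N$. The \emph{width} of a chord is the distance between the positions of its ends. We induct on the sum $\ell(M)$ of the widths.

Suppose that every north node is joined to a south node. These $n$ chords are then vertical and separate the walls. Since $M$ is reduced, it has no wall points, and so it is the empty product.

Otherwise, some chord joins a north node to a north node or to a wall. The side of this chord away from the south face contains only north nodes and points of at most one wall. As $M$ is reduced, every chord on that side is of the same kind. An innermost such chord $e$ therefore joins neighboring points of the boundary. That is, it joins two north nodes $i$ and $i+1$, or node $2$ to the top point of the left wall (put $i=1$), or node $n+1$ to the top point of the right wall (put $i=n+1$).

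Call a point \emph{western} if its position is at most $i$, and \emph{eastern} otherwise. The western points are consecutive along the boundary and even in number, so an even number of chords run from west to east. These chords are ordered from north to south, and $e$ is the first. Let $f$ be the second, with western end $y$ and eastern end $z$. A chord separating $e$ from $f$ would also run from west to east. Hence there is none, and $e$ and $f$ border a common region.

Delete $e$ and $f$, and within that region join $y$ to node $i$ and node $i+1$ to $z$. If $i=1$, there is no node $i$. In that case $y$ is the second point of the left wall, because $M$ is reduced, and we erase the top two points of that wall instead of drawing the first new chord. Proceed symmetrically if $i=n+1$.

The resulting wall diagram $M'$ is reduced, since each new chord has an end on the north face. The widths of the new chords add up to one less than the width of $f$, so $\ell(M')=\ell(M)-2$. Finally, $M=E_iM'$: the upper chord of $E_i$ restores $e$, and its lower chord completes the new chords to $f$.
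\end{proof}

The \emph{closure} $\overline{M}$ of a wall diagram $M$ is obtained by attaching a strip to each wall. The left strip contains the nodes $1$ and $1'$. If the left wall of $M$ has no marked points, the strip holds an undecorated edge from $1$ to $1'$. If it has points $y_1,\dots,y_{2s}$ from top to bottom, with $s\geq1$, the strip holds the decorated arcs
\begin{equation}\label{eq:strip}
1\overset{\bcirc}{\text{---}}y_1,\qquad
y_2\overset{\btri}{\text{---}}y_3,\quad\dots,\quad
y_{2s-2}\overset{\btri}{\text{---}}y_{2s-1},\qquad
y_{2s}\overset{\bcirc}{\text{---}}1'.
\end{equation}
The right strip is defined in the same way, using $N,N',\wcirc,\wtri$. See Figure~\ref{fig:closure}. We regard $\overline{M}$ as an element of $\Ph$ only when $\av(\overline{M})>1$, so the heights of its decorations play no role.

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[scale=.85]
\begin{scope}
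\draw[gray] (.4,0) rectangle (5.6,3);
\foreach \j in {1,...,5}{\node[above] at (\j,3) {\scriptsize $\j$};\node[below] at (\j,0) {\scriptsize $\j'$};}
\draw[thick] (1,3)--(1,0);
\draw[thick] (2,3) arc (180:360:.5) (4,3) arc (180:360:.5);
\draw[thick] (2,0) arc (180:0:.5) (4,0) arc (180:0:.5);
\fill (1,2.3) circle (.1) (1,.7) circle (.1);
\draw[fill=white] (.86,1.39)--(1.14,1.39)--(1,1.65)--cycle;
\draw[fill=white] (4.5,2.5) circle (.1) (4.5,.5) circle (.1);
\end{scope}
\node at (6.5,1.5) {$=$};
\begin{scope}[xshift=7cm]
\fill[gray!15] (1.5,0) rectangle (4.5,3);
\draw[gray] (.4,0) rectangle (5.6,3);
\draw[dashed] (1.5,0)--(1.5,3) (4.5,0)--(4.5,3);
\foreach \j in {1,...,5}{\node[above] at (\j,3) {\scriptsize $\j$};\node[below] at (\j,0) {\scriptsize $\j'$};}
\draw[thick] (1,3)--(1,2.3) arc (180:270:.5)--(4.9,1.8) arc (90:-90:.3)--(1.5,1.2) arc (90:180:.5)--(1,0);
\draw[thick] (2,3) arc (180:360:.5) (4,3) arc (180:360:.5);
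\draw[thick] (2,0) arc (180:0:.5) (4,0) arc (180:0:.5);
\fill (1,2.55) circle (.1) (1,.45) circle (.1);
\draw[fill=white] (5.06,1.39)--(5.34,1.39)--(5.2,1.65)--cycle;
\draw[fill=white] (4.854,2.646) circle (.1) (4.854,.354) circle (.1);
\end{scope}
\end{tikzpicture}
\caption{An admissible diagram for $n=3$, redrawn as the closure of the shaded wall diagram.}\label{fig:closure}
\end{figure}

\begin{lemma}\label{lem:closure}
Let $M=E_{i_1}\cdots E_{i_r}$. Then $\overline{M}$ and the stack $d_{i_1}\cdots d_{i_r}$ have the same $\av$-value. If this value exceeds $1$, they are equal in $\Ph$.
\end{lemma}

\begin{proof}
The part of the stack inside the band is $M$. If $d_1$ is not a factor, the part to the left of the band is an undecorated edge from $1$ to $1'$. Otherwise it consists of an arc from node $1$ into the cup of the first $d_1$, an arc from the cap of each $d_1$ into the cup of the next, and an arc from the cap of the last $d_1$ to node $1'$. The first and last arcs carry $\bcirc$, and the others carry $\bcirc\bcirc$. The right side is similar, so the stack and $\overline{M}$ have the same edges. If the $\av$-value exceeds $1$, then \ref{R1} applies to each pair of dots and produces~\eqref{eq:strip}.
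\end{proof}

\subsection{Every admissible diagram factors into simple diagrams}

\begin{proposition}\label{prop:generate}
If $d$ is admissible, then $d$ is a product of simple diagrams, with coefficient $1$.
\end{proposition}

\begin{proof}
The identity is the empty product, so let $\av(d)\geq1$. When $\av(d)>1$, call an edge \emph{exceptional} if it joins $1$ to $1'$ and has string $\btri$, or joins $N$ to $N'$ and has string $\wtri$.

Case (1). Suppose that $\av(d)=1$, and write $d=[i,w,j]$. If $i=j$ and $w=\emptyset$, then $d=d_i$. The remaining diagrams in \ref{A3}(b) are $d_1d_2d_1$ and $d_{n+1}d_nd_{n+1}$, by Lemma~\ref{lem:walk}. In every other case $w=p_iup_j$. Form the list that starts with $i$, continues with $1$ for each $\btri$ and $n+1$ for each $\wtri$ of $u$ in turn, and ends with $j$. Its consecutive entries are distinct, since $d$ is irreducible and not simple. Filling in the integers between them gives a walk whose inserted terms lie in $\{2,\dots,n\}$. By Lemma~\ref{lem:walk}, the product along this walk is $d$.

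Case (2). Suppose that $\av(d)>1$ and that no edge is exceptional. Using~\ref{D}, draw $d$ so that each triangle touches its wall and the edges otherwise avoid the walls.

If \ref{A2}(b) holds on the left, consider a thin neighborhood of the part of the boundary that runs from node $1$ along the left wall to node $1'$. It meets $d$ in an end of the edge at $1$, a short arc around each $\btri$, and an end of the edge at $1'$. Slide the two $\bcirc$ decorations into these two ends, as \ref{A2}(b) permits. The neighborhood is now a strip of the form~\eqref{eq:strip}, and we cut it off. If instead \ref{A2}(a) holds, then $1$ is joined to $1'$ by an undecorated edge. By \ref{D} and~\ref{A1}, nothing lies to the left of this edge and $d$ has no closed decorations, and we cut just to the right of it. Treat the right side in the same way.

What remains is a wall diagram $M$ with $\overline{M}=d$. It has no loops, since every loop of $d$ carries triangles and has been cut. A chord with both ends on one wall would come either from two consecutive decorations of the same type on an edge of $d$, or from a loop with only one decoration. Irreducibility and~\ref{A1} exclude both. Thus $M$ is reduced, and Lemmas~\ref{lem:factor} and~\ref{lem:closure} express $d$ as a product of simple diagrams.

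Case (3). Suppose that $\av(d)>1$ and that some edge is exceptional. By symmetry we may take it to join $1$ to $1'$. Erasing its $\btri$ gives an admissible diagram $d'$ with one exceptional edge fewer. By induction on the number of such edges, $d'$ is a product of simple diagrams. No factor is $d_1$, since the edge at node $1$ would then be decorated in the stack and would remain so under $\rho$. The factors are not all $d_{n+1}$, since $\av(d')>1$. Hence some factor is $d_k$ with $2\leq k\leq n$. Replace one such factor by
\[
d_kd_{k-1}\cdots d_1\cdots d_{k-1}d_k=[k,\btri,k],
\]
where the equality is Lemma~\ref{lem:walk}. This diagram is $d_k$ with a $\btri$ added to its edge from $1$ to $1'$. Every other factor joins $1$ to $1'$ by an undecorated edge, so the new product is $d$.
\end{proof}

\begin{example}
The wall diagram in Figure~\ref{fig:closure} has $\ell(M)=12$. The move of Lemma~\ref{lem:factor} can be applied with $i=2,4,1,3,2,4$ in turn, so the diagram shown is $d_2d_4d_1d_3d_2d_4$.
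\end{example}

\subsection{The basis theorem}

\begin{proposition}\label{prop:products}
Every product of simple diagrams equals $2^k\delta^l d$ for some $k,l\geq0$ and some admissible diagram $d$.
\end{proposition}

\begin{proof}
Since $d_i^2=\delta d_i$, we may assume that neighboring factors are distinct. Products with at most one factor are admissible, so assume that there are at least two. We reduce by means of Proposition~\ref{prop:reduce}, recalling that $\rho$ turns a run into a dot exactly when the run contains an odd number of dots.

Case (1). Suppose that the indices form a walk. By Lemma~\ref{lem:walk}, the product is $[i,p_iup_j,j]$ for a word $u$ in the triangles. If some run contains two dots, then $i=j\in\{1,n+1\}$ and that run is the whole word, which reduces to $t_i$. Otherwise the word reduces to $p_iu'p_j$ for a word $u'$ in the triangles. Either way \ref{A3} holds.

Case (2). Suppose that two neighboring factors $d_i,d_j$ have $|i-j|>1$. Then $\av(d_id_j)=2$. By \eqref{eq:a} and Lemma~\ref{lem:closure}, the product is a closure $\overline{M}$ with $\av(\overline{M})>1$.

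If $M$ has no points on the left wall, then \ref{A2}(a) holds on the left. Otherwise, by~\eqref{eq:strip}, $\overline{M}$ has exactly two $\bcirc$ decorations, and they are next to nodes $1$ and $1'$. If they lie in different runs, reduction gives \ref{A2}(b). If they lie in the same run, that run is the whole string of an edge from $1$ to $1'$. It reduces to $\btri$, which gives \ref{A2}(a). The right side is symmetric.

It remains to check~\ref{A1}. The loops of $\overline{M}$ carry only triangles. No loop has four decorations that are closed, open, closed, open in cyclic order. If it did, we could use~\ref{D} to join the closed pair by an arc just beyond the left wall and the open pair by an arc just beyond the right wall. These would be disjoint arcs outside the loop with interlaced ends, contrary to the Jordan curve theorem. Each loop therefore has at most one run of each type, and $\rho$ either removes it or leaves it with one $\btri$ and one $\wtri$.
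\end{proof}

We can now prove the main result of~\cite{ErnstI}.

\begin{theorem}[{Ernst~\cite[Theorem~5.4.3]{ErnstI}}]\label{thm:main}
For every $n\geq2$, the $\Z[\delta]$-span of the admissible diagrams in $\Ph$ is equal to $\D_n$, and in particular is a subalgebra. The admissible diagrams are a $\Z[\delta]$-basis for $\D_n$.
\end{theorem}

\begin{proof}
The algebra $\D_n$ is spanned by the products of simple diagrams. It contains the span of the admissible diagrams by Proposition~\ref{prop:generate}, and it is contained in that span by Proposition~\ref{prop:products}. Admissible diagrams are irreducible, so they are linearly independent by Proposition~\ref{prop:reduce}.
\end{proof}


\section{Closing remarks}

Two features account for the brevity of the proof. First, the induction in Lemma~\ref{lem:factor} runs over undecorated pictures. It never has to preserve admissibility, and it treats diagrams with no propagating edge, one, or several alike. Second, Proposition~\ref{prop:products} examines a whole product at once, so there is no need to list the ways in which a simple diagram can meet an admissible one.

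The finer statement \cite[Proposition~5.4.1]{ErnstI} is also recovered. Propositions~\ref{prop:generate} and~\ref{prop:products} together show that the product of any two admissible diagrams is $2^k\delta^l$ times an admissible diagram. The injectivity of the map $\TL(\Ct_n)\to\D_n$ is a separate theorem~\cite{BCF,ErnstII}, which we have neither used nor reproved.


\begin{thebibliography}{99}

\bibitem{BCF}
R.~Biagioli, G.~Calussi, and G.~Fatabbi, \emph{Heaps reduction, decorated diagrams, and the affine Temperley--Lieb algebra of type $C$}, arXiv:2203.08530.

\bibitem{BFS}
R.~Biagioli, G.~Fatabbi, and E.~Sasso, \emph{Diagrammatic representations of generalized Temperley--Lieb algebras of affine type $\widetilde{B}$ and $\widetilde{D}$}, arXiv:2212.11588. See also the extended abstract arXiv:2406.16395.

\bibitem{BJN}
R.~Biagioli, F.~Jouhet, and P.~Nadeau, \emph{Fully commutative elements in finite and affine Coxeter groups}, Monatsh. Math. \textbf{178} (2015), 1--37.

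\bibitem{ErnstI}
D.C.~Ernst, \emph{Diagram calculus for a type affine $C$ Temperley--Lieb algebra, I}, J. Pure Appl. Algebra \textbf{216} (2012), 2467--2488; arXiv:0910.0925.

\bibitem{ErnstII}
D.C.~Ernst, \emph{Diagram calculus for a type affine $C$ Temperley--Lieb algebra, II}, J. Pure Appl. Algebra \textbf{222} (2018), 3795--3830.

\bibitem{EHS}
D.C.~Ernst, M.G.~Hastings, and S.K.~Salmon, \emph{Factorization of Temperley--Lieb diagrams}, arXiv:1509.01241.

\bibitem{FG}
C.K.~Fan and R.M.~Green, \emph{On the affine Temperley--Lieb algebras}, J. London Math. Soc. \textbf{60} (1999), 366--380.

\bibitem{GN}
J.~de~Gier and A.~Nichols, \emph{The two-boundary Temperley--Lieb algebra}, J. Algebra \textbf{321} (2009), 1132--1167; arXiv:math/0703338.

\bibitem{Graham}
J.J.~Graham, \emph{Modular representations of Hecke algebras and related algebras}, Ph.D. thesis, University of Sydney, 1995.

\bibitem{Green}
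R.M.~Green, \emph{Generalized Temperley--Lieb algebras and decorated tangles}, J. Knot Theory Ramifications \textbf{7} (1998), 155--171.

\bibitem{Jones}
V.F.R.~Jones, \emph{Hecke algebra representations of braid groups and link polynomials}, Ann. of Math. \textbf{126} (1987), 335--388.

\bibitem{Kauffman}
L.H.~Kauffman, \emph{State models and the Jones polynomial}, Topology \textbf{26} (1987), 395--407.

\bibitem{MGP}
P.P.~Martin, R.M.~Green, and A.E.~Parker, \emph{Towers of recollement and bases for diagram algebras: planar diagrams and a little beyond}, J. Algebra \textbf{316} (2007), 392--452; arXiv:math/0610971.

\bibitem{TL}
H.N.V.~Temperley and E.H.~Lieb, \emph{Relations between the ``percolation'' and ``colouring'' problem and other graph-theoretical problems associated with regular planar lattices: some exact results for the ``percolation'' problem}, Proc. Roy. Soc. London Ser. A \textbf{322} (1971), 251--280.

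\end{thebibliography}

\end{document}
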